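\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CI}{\mathcal I}
\newcommand{\XX}{\mathbb X}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Infinite rate mutually catalytic branching on the line:\\ Cluster growth and annihilating interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe how clusters grow in the infinite rate mutually catalytic branching process on $\Z$. For ergodic initial states that are bounded above and below, the density of interfaces between the types is asymptotic to $\kappa/\sqrt t$. After diffusive rescaling, the interfaces converge to a locally finite system of H\"older curves that annihilate when they meet. Between the curves, a single type follows the heat flow. The finite rate models on $\Z$ and $\R$ have the same limiting populations. We also prove the conjectures that no site is ever empty and that a single interface remains a single point. For finite ordered initial states, the losing type escapes at a random speed with an explicit law.
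\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

In the model of Dawson and Perkins \cite{DP}, two populations $u$ and $v$ migrate on $\Z$, and each catalyzes the branching of the other:
\begin{equation}\label{DP}
\begin{aligned}
du_t(k)&=\CA u_t(k)\,dt+\sqrt{\gamma u_t(k)v_t(k)}\,dW_{1,t}(k),\\
dv_t(k)&=\CA v_t(k)\,dt+\sqrt{\gamma u_t(k)v_t(k)}\,dW_{2,t}(k).
\end{aligned}
\end{equation}
The Brownian motions $W_i(k)$ are independent, and $\CA f(k)=\frac12f(k-1)+\frac12f(k+1)-f(k)$. We write $Y=(u,v)$ for the solution, $P_t=e^{t\CA}$, and $p_t$ for the kernel of $P_t$. The counterpart on $\R$, driven by independent white noises, is
\begin{equation}\label{SPDE}
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma uv}\,\dot W_1,\qquad
\partial_tv=\tfrac12\Delta v+\sqrt{\gamma uv}\,\dot W_2 .
\end{equation}
Solutions are unique in law by the self-duality of Mytnik \cite{My}.

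If the initial state is constant, then at late times only one type is seen near any given point \cite{DP}. The line thus breaks up into growing clusters. Klenke and Mytnik \cite[Section 1.1]{KM3} name the quantitative description of this growth as the origin of their work. They observe that, by Brownian scaling, viewing \eqref{SPDE} at a late time $t$ on the scale $\sqrt t$ amounts to sending $\gamma$ to infinity. This led to the \emph{infinite rate mutually catalytic branching process} $X$, constructed on discrete site spaces in \cite{KM1,KM2,KO}. Its coordinates take values in $E=[0,\infty)^2\setminus(0,\infty)^2$, and we again call them $u$ and $v$. We use the following facts from \cite[Theorems 1.1, 1.3 and 1.5]{KM2}.

\begin{itemize}
\item[(P1)] $X$ is a c\`adl\`ag strong Markov process in $\{x\in E^\Z:\sum_ke^{-|k|}|x(k)|<\infty\}$. The processes $X_t(k)-X_0(k)-\int_0^t\CA X_s(k)\,ds$ are purely discontinuous martingales, and different sites never jump simultaneously. A site $k$ in state $(a,0)$, $a>0$, jumps to $ay$ at rate $a^{-1}\CA v(k)\,\nu(dy)$, and symmetrically for $(0,a)$. The measure $\nu$ on $E$ satisfies
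\[
\int y_2\,\nu(dy)=1,\qquad \int|y-(1,0)|^2\wedge|y-(1,0)|\,\nu(dy)<\infty .
\]
\item[(P2)] If $Y_0=X_0$, then $Y$ converges in law to $X$ as $\gamma\to\infty$, in the pseudo-path topology. In particular, along a subsequence, the finite-dimensional distributions converge at times from a set of full Lebesgue measure \cite{MZ}.
\end{itemize}

The results of \cite{KM3} concern the total masses: for finite initial states and recurrent migration, one of them tends to zero. They do not describe the clusters. For the voter model, such a description is classical, because the interfaces are annihilating random walks \cite{BG}. For $X$, the jump rates of an interface are ratios of the adjacent masses, and these masses have infinite variance.

The closest earlier work is on the symbiotic branching model \cite{EF}, in which the two noises have correlation $\varrho$. For $\varrho=-1$, the limiting interfaces are annihilating Brownian motions, in general with drift; see Tribe \cite{Tr} and Hammer, Ortgiese and V\"ollering \cite{HOV}. For $\varrho\in(-1,0)$, Blath, Hammer and Ortgiese \cite{BHO} constructed the infinite rate limit on $\R$. Hammer and Ortgiese \cite{HO} obtained it from the lattice and showed that ordered initial states give a single interface point at each fixed time. These arguments use moments of order greater than two. For example, the proof in \cite{HOV} that $n$ interfaces do not multiply requires $\varrho<-\cos(\pi/(n+2))$. Here we treat the original case $\varrho=0$ and initial states in which the types are mixed everywhere.

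\subsection{Results}

We identify $\R^2$ with $\mathbb C$. Let $Q_x$ be the exit law from the quadrant of planar Brownian motion started at $x$. The law of a single site is known.

\setcounter{theorem}{-1}
\begin{theorem}[Klenke and Oeler \cite{KO}]\label{T0}
For every deterministic initial state, $X_t(k)$ has law $Q_{P_tX_0(k)}$.
\end{theorem}

The measure $Q_x$ has mean $x$, and the map $z\mapsto z^2$ sends it to a Cauchy law. Hence, for $x\ne0$ and $\eta>0$,
\begin{equation}\label{Q}
Q_x[y_2>0]=\tfrac2\pi\arg x,\qquad Q_x\bigl[|y|\le\eta|x|\bigr]+Q_x\bigl[|y|\ge|x|/\eta\bigr]\le C\eta^2 .
\end{equation}

A nonempty site has type $\sigma_t(k)=1$ if $u_t(k)>0$, and $\sigma_t(k)=2$ otherwise. There is an \emph{interface} at $k+\frac12$ if $\sigma_t(k)\neq\sigma_t(k+1)$. A \emph{cluster} is a maximal interval of one type. A state is \emph{ordered} if both types are present and type 1 lies entirely to the left of type 2.

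\begin{theorem}\label{T1}
Let $X_0\neq0$ be bounded. Almost surely, the following hold.
\begin{itemize}
\item[(i)] For all $k\in\Z$ and $0<s<t$, we have $\inf_{r\in[s,t]}|X_r(k)|>0$.
\item[(ii)] If $X_0$ is ordered, then for all $t>0$, $X_t$ is ordered and has exactly one interface $b_t$.
\end{itemize}
\end{theorem}

Part (i) was conjectured in \cite{KM2} and part (ii) in \cite{KO}; both are listed as open in \cite{HO}. The analogue of (i) for one colony is in \cite{KM1}.

By (i) and (P1), each site changes type finitely often in compact subsets of $(0,\infty)$, and only when a neighbor has the other type. Each change therefore moves one interface by one step or annihilates two adjacent interfaces. No interface is created.

Our main results concern initial states that satisfy, for some constant $K$,
\begin{equation}\label{bdd}
K^{-1}\le|X_0(k)|\le K\qquad\text{for all }k\in\Z .
\end{equation}
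For $L\ge1$, define the rescaled populations and interfaces by
\[
X^L_t=\frac1L\sum_kX_{L^2t}(k)\,\delta_{k/L},\qquad
\CI^L_t=\Bigl\{\frac{k+1/2}L:\ \sigma_{L^2t}(k)\ne\sigma_{L^2t}(k+1)\Bigr\}.
\]
Measures and point processes carry the vague topology.

\begin{theorem}\label{T2}
Let $X_0$ be stationary and ergodic under shifts, satisfy \eqref{bdd}, and have mean $x\in(0,\infty)^2$. There is a constant $\kappa\in(0,\infty)$, depending only on $x_1/x_2$, such that
\[
\lim_{t\to\infty}\sqrt t\;\P[\sigma_t(0)\neq\sigma_t(1)]=\kappa .
\]
Moreover, $\CI^L_1$ converges in law to a simple stationary point process of intensity $\kappa$, and all moments of the number of points in a bounded interval converge. The length of the cluster at the origin, divided by $\sqrt t$, converges in law to a random variable with values in $(0,\infty)$.
\end{theorem}

Let $\Gamma^L$ be the closure of $\{(t,y):y\in\CI^L_t\}$ in $(0,\infty)\times\R$. Closed sets carry the Fell topology.

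\begin{theorem}\label{T3}
For each $L$, choose a deterministic initial state that satisfies \eqref{bdd} with the same $K$. Assume that $X^L_0$ converges to a pair of measures with density $x$. Then, for all $t_1,\dots,t_m>0$,
\[
(X^L_{t_1},\dots,X^L_{t_m},\Gamma^L)\Longrightarrow(\XX_{t_1},\dots,\XX_{t_m},\Gamma)\qquad\text{as }L\to\infty.
\]
The law of $(\XX,\Gamma)$ depends only on $x$. It has a realization with the following properties.
\begin{itemize}
\item[(i)] For every $s>0$, the set $\Gamma\cap([s,\infty)\times\R)$ is a locally finite union of graphs of functions $\beta_j:[s,\zeta_j]\to\R$, where $\zeta_j\le\infty$. They are locally H\"older continuous of every order less than $1/2$.
\item[(ii)] We have $\beta_i(t)\neq\beta_j(t)$ for $i\neq j$ and $t<\zeta_i\wedge\zeta_j$. The curves with finite lifetime can be grouped into pairs with a common endpoint.
\item[(iii)] On the complement of $\Gamma$, there is a smooth solution of $\partial_tf=\frac12\Delta f$ with values in $E\setminus\{0\}$. For each $t>0$, almost surely, $f(t,\cdot)$ is the density of $\XX_t$, and its type changes at every $y$ with $(t,y)\in\Gamma$.
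\end{itemize}
The process $\XX$ is also the limit, in finite-dimensional distributions, of the rescaled solutions of \eqref{DP} for any fixed $\gamma>0$. If $x$ is continuous, it is the limit as $\gamma\to\infty$ of the solutions of \eqref{SPDE} started at $x$.
\end{theorem}

Finally, we return to the finite initial states of \cite{KM3}. For ordered states, the type whose mass tends to zero survives forever, and its rate of decay has an explicit law.

\begin{theorem}\label{T4}
Let $X_0$ be ordered and finitely supported. There is a real random variable $\xi$ with
\[
\P[\xi\le c]=\frac2\pi\arg\sum_kX_0(k)e^{ck},\qquad c\in\R,
\]
such that, almost surely, $b_t/t\to\sinh\xi$ and
\[
\frac1t\log\bigl(\la u_t,1\ra\wedge\la v_t,1\ra\bigr)\longrightarrow-(\xi\sinh\xi-\cosh\xi+1).
\]
In particular, for unit masses at two adjacent sites, the limiting speed is standard Cauchy.
\end{theorem}

\begin{remark}
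(i) For constant $x$, Theorem \ref{T3} says that the large scale limit of \eqref{SPDE} is a self-similar coarsening process. Although both types are initially present everywhere, there are locally finitely many clusters at all positive times.

(ii) We do not compute $\kappa$, and we do not exclude that more than two curves end in or pass through one point.

(iii) The proof of Theorem \ref{T1}(i) applies to every irreducible kernel considered in \cite{KM2}.
\end{remark}

The proofs replace the missing moments by two estimates. Products of masses over sites of alternating type are controlled by noncolliding random walks. Also, by \eqref{Q}, a mass is smaller than $\eta$ with probability $O(\eta^2)$. Together these show that three sites within distance $\ve\sqrt t$ have alternating types with probability $O(\ve^{6/5})$. Since $6/5>1$, this bound can be summed over all positions and all scales down to the lattice spacing. Annihilation at the first meeting has a different reason: squeezing a positive mass into a point would require infinite quadratic variation.

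\subsection{Organization of the paper}

Section \ref{S2} contains the basic martingale estimates and the proof of Theorem \ref{T1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. Constants $c,C$ may change from line to line. They never depend on $L$ or $\gamma$.

\section{No empty sites, proof of Theorem \ref{T1}}\label{S2}

We first collect estimates for \eqref{DP} that are uniform in $\gamma$. Then we bound alternating products for $X$ and deduce Theorem \ref{T1}.

\subsection{Conformal martingales in the quadrant}

Let $Y$ solve \eqref{DP}, and put $\Lambda(dr,k)=\gamma u_r(k)v_r(k)\,dr$. Let $\varphi\ge0$. Assume that $Y_0$ is bounded and $\varphi$ decays exponentially, or that $Y_0$ is finitely supported and $\varphi$ grows at most exponentially. By the Green function representation \cite{DP},
\begin{equation}\label{green}
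Z_r=U_r+iV_r=\la Y_r,P_{t-r}\varphi\ra,\qquad r\le t,
\end{equation}
is a continuous square integrable \emph{conformal} martingale in the closed quadrant. That is, $U$ and $V$ are orthogonal and have the same bracket, namely $\int(P_{t-r}\varphi)^2\,d\Lambda$. As in \cite{DP}, we compare $Z$ with planar Brownian motion.

\begin{lemma}\label{Lconf}
Let $Z$ be a continuous conformal martingale in the closed quadrant with $Z_0=z\neq0$.
\begin{itemize}
\item[(i)] $\P[\la U\ra_\infty>r]\le z_1z_2/r$.
\item[(ii)] $\E[\sup_r|Z_r|^p]\le C|z|^p$ for $p=\pm3/2$.
\item[(iii)] $\E[f(Z_r)]=f(z)$ for $f=\log|\cdot|$, and for every bounded continuous $f$ that is harmonic in the open quadrant.
\end{itemize}
\end{lemma}

\begin{proof}
The process $Z$ is a planar Brownian motion run with the clock $\la U\ra$, and this clock cannot exceed the exit time from the quadrant. The $i$th coordinate of the Brownian motion stays positive until time $r$ with probability at most $z_i/\sqrt r$. This gives (i).

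For $|q|<2$, the real part of $(e^{-i\pi/4}Z)^q$ is a positive local martingale that is comparable to $|Z|^q$. The maximal inequality with $q=\pm7/4$ gives (ii). In (iii), $f(Z)$ is a local martingale whose supremum is integrable by (ii).
\end{proof}

By (P2), for bounded $f$ as in (iii) and for almost every $t$,
\begin{equation}\label{harm}
\E[f(\la X_t,\varphi\ra)]=f(\la X_0,P_t\varphi\ra).
\end{equation}
Here the tails of the sums are controlled by their means, which do not depend on $\gamma$. With $\varphi=1_{\{k\}}$ and right continuity, \eqref{harm} also recovers Theorem \ref{T0}.

\subsection{Alternating products}

Let $\mathbb W=\{\mathbf k\in\Z^n:k_1<\dots<k_n\}$. Let $q_t$ be the transition kernel on $\mathbb W$ of $n$ independent walks that are killed when two of them meet. Define
\[
\Pi_t(\mathbf k)=u_t(k_1)\,v_t(k_2)\,u_t(k_3)\cdots,
\]
or the same product with $u$ and $v$ exchanged. For negative correlations, where the moments in question are finite, killed walks appear in this role in \cite{DM} (for $n=2$) and in \cite{HOV}. We need only an inequality, and it holds without any integrability assumption.

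\begin{lemma}\label{Lalt}
For the infinite rate process, $\E[\Pi_t(\mathbf k)]\le\sum_{\mathbf l\in\mathbb W}q_t(\mathbf k,\mathbf l)\Pi_0(\mathbf l)$.
\end{lemma}

\begin{proof}
By (P1), coordinates at different sites have zero covariation. Also, $\Pi_t$ vanishes if two consecutive arguments coincide. The product rule therefore shows that
\[
e^{nt}\Pi_t(\mathbf k)-\frac12\int_0^te^{nr}\sum_{\mathbf l\sim\mathbf k}\Pi_r(\mathbf l)\,dr
\]
is a local martingale, where the sum is over the neighbors of $\mathbf k$ in $\mathbb W$. Let $\tau$ be the first time at which $\sum_ke^{-|k|}|X_t(k)|\ge N$, and put $f_t(\mathbf k)=\E[\Pi_t(\mathbf k);t<\tau]$. Localization and Fatou's lemma give
\[
f_t(\mathbf k)\le e^{-nt}\Pi_0(\mathbf k)+\frac12\int_0^te^{-n(t-r)}\sum_{\mathbf l\sim\mathbf k}f_r(\mathbf l)\,dr .
\]
With equality, this would be the first jump equation for $q_t$. We iterate the inequality. The remainder tends to zero, because $f_t(\mathbf k)\le N^ne^{|k_1|+\dots+|k_n|}$ and the number of jumps is Poisson. Finally, we let $N\to\infty$.
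\end{proof}

The next bound is standard. We include a proof since we need it uniformly in the starting points.

\begin{lemma}\label{Lkm}
If $k_n-k_1\le\ell$, then $\sum_{\mathbf l}q_t(\mathbf k,\mathbf l)\le C_n(\ell/\sqrt t)^{n(n-1)/2}$.
\end{lemma}

\begin{proof}
We may assume that $k_1=0$. Let $T_j$ shift the $j$th variable by one. By the Karlin--McGregor formula \cite{KMcG} and the bialternant formula,
\[
q_t(\mathbf k,\cdot)=\det[T_j^{k_i}]\,p_t^{\otimes n}=s(T_1,\dots,T_n)\prod_{i<j}\bigl((T_j-1)-(T_i-1)\bigr)\,p_t^{\otimes n}.
\]
Here $s$ is a Schur polynomial. Its coefficients are nonnegative, and their sum is at most $\prod_{i<j}(k_j-k_i)$. By unimodality, $\|(T-1)p_t\|_1=2p_t(0)\le Ct^{-1/2}$. Hence
\[
\|(T-1)^mp_t\|_1\le\|(T-1)p_{t/m}\|_1^m\le C_mt^{-m/2}.
\]
Expanding the product proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(i) Let $Y$ solve \eqref{DP} with $Y_0=X_0$. Lemma \ref{Lconf} gives $\E[\log|Y_s(k)|]=\log|P_sX_0(k)|>-\infty$. Since $|Y_r(k)|\le e^t|P_{t-r}Y_r(k)|$, it also gives $\E[\sup_{r\le t}\log^+|Y_r(k)|]\le C$.

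The function $\log|\cdot|$ is harmonic, and the quotient of two points of the quadrant has nonnegative real part. As long as $Y_r(k)\ne0$, the drift of $\log|Y_r(k)|$ is therefore
\[
\operatorname{Re}\frac{\CA Y_r(k)}{Y_r(k)}\ge-1 .
\]
Stopping at the first time after $s$ at which $|Y_r(k)|\le\ve$, we get
\[
\P\Bigl[\inf_{s<r<t}|Y_r(k)|<\ve\Bigr]\le\frac C{\log(1/\ve)} .
\]
This event is open in the pseudo-path topology. By (P2), the same bound holds for $X$. Let $\ve\to0$ and take a union over rational $s$ and $t$.

(ii) Lemma \ref{Lalt} gives $\E[v_t(k)u_t(l)]=0$ for $k<l$. By right continuity, the order of the types is preserved at all times. In view of (i), it remains to show that neither type disappears.

We have $p_t(m+1)/p_t(m)\le t/(2m+2)$ for $m\ge0$. Hence $P_tu_0(k)/P_tv_0(k)\to0$ as $k\to\infty$. By Theorem \ref{T0} and \eqref{Q}, $\P[\sigma_t(k)=2]\to1$, so type 2 is present at all rational times. The nonnegative supermartingale $e^{-t}\sum_ke^{-|k|}v_t(k)$ cannot leave zero, so type 2 is present at all times. The same argument applies to type 1. \qed

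\section{Density of interfaces, proof of Theorem \ref{T2}}\label{S3}

The proof has two steps. In Step 1, we show that there are no interfaces that would be invisible on the scale $\sqrt t$. In Step 2, we show that the rescaled populations converge.

\subsection{Step 1: Short clusters are rare}

Assume \eqref{bdd}. Then $|P_tX_0(k)|$ is bounded above and below. By Theorem \ref{T0} and \eqref{Q}, uniformly in $t$ and $k$,
\begin{equation}\label{mom}
\P[|X_t(k)|\le\eta]\le C\eta^2,\qquad \E[|X_t(k)|^{\pm3/2}]\le C .
\end{equation}
By Jensen's inequality applied to $u+v$, the moment bounds also hold for every convex combination of the $X_t(k)$.

\begin{proposition}\label{Pshort}
Assume \eqref{bdd}. Let $t\ge1$, let $\ve\in(0,1)$, and let $J$ be an interval of length $\sqrt t$.
\begin{itemize}
\item[(i)] The probability that $J$ contains two interfaces of $X_t$ within distance $\ve\sqrt t$ is at most $C\ve^{1/5}$.
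\item[(ii)] For every $q\in\mathbb N$, there is an $n_q$ such that the probability that some subinterval of $J$ of length $\ve\sqrt t$ contains more than $n_q$ interfaces is at most $C_q\ve^q$.
\end{itemize}
In particular, every moment of the number of interfaces in $J$ is bounded uniformly in $t$ and $J$.
\end{proposition}

\begin{proof}
(i) Call an interval $[a,a+\ell]$, with $\ell$ even, \emph{alternating} if the type of its midpoint differs from the types of both endpoints. In this case, either one of the three masses is at most $\eta$, or one of the two alternating products is at least $\eta^3$. By \eqref{mom} and Lemmas \ref{Lalt} and \ref{Lkm}, the probability of this is at most $C\eta^2+C\eta^{-3}(\ell/\sqrt t)^3$. With $\eta=(\ell/\sqrt t)^{3/5}$, we obtain
\begin{equation}\label{sixfifths}
\P\bigl[[a,a+\ell]\text{ is alternating}\bigr]\le C(\ell/\sqrt t)^{6/5}.
\end{equation}

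Take an interval $I$ whose length is a power of two, and bisect it repeatedly down to length one. By induction, the number of interfaces in $I$ equals
\[
1\{\text{the endpoints of $I$ have different types}\}+2\,\#\{\text{alternating intervals in the bisection of }I\},
\]
where $I$ itself is included in the count. So if $I$ contains two interfaces, one of these intervals is alternating.

We may assume that $\ve\sqrt t\ge1$. Choose a power of two $\ell\in[\ve\sqrt t+1,4\ve\sqrt t]$. Two interfaces as in (i) lie in one of the $O(1/\ve)$ intervals $[j\ell,(j+2)\ell]$ that meet $J$. By \eqref{sixfifths}, the probability in question is at most
\[
\frac C\ve\sum_{m:\,2^m\le2\ell}\frac{\ell}{2^m}\Bigl(\frac{2^m}{\sqrt t}\Bigr)^{6/5}\le C\ve^{1/5}.
\]

(ii) Let $G\subset J$ be a sublattice with spacing $1\vee\lfloor\ve^{5q}\sqrt t\rfloor$. It has at most $C\ve^{-5q}$ points. By (i) and \eqref{mom}, outside an event of probability $C\ve^q$, every cluster bounded by two interfaces in $J$ meets $G$, and $|X_t|\ge\ve^{3q}$ on $G$.

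If, in addition, $n+1$ interfaces lie within distance $\ve\sqrt t$, then there are $n$ points of $G$ between them with $\Pi_t\ge\ve^{3qn}$. By Lemmas \ref{Lalt} and \ref{Lkm} and a union bound, this has probability at most
\[
C_n\,\ve^{-5qn}\,\ve^{-3qn}\,\ve^{n(n-1)/2}.
\]
This is $O(\ve^q)$ for $n=n_q=18q+1$. For the last assertion, cover $J$ by $\lceil1/\ve\rceil$ subintervals.
\end{proof}

\subsection{Step 2: Convergence of the populations}

A \emph{system with mesh $h\le1$ and rate $\gamma$} is a solution of \eqref{DP} with rate $\gamma h$, with space rescaled by $h$ and time by $h^2$. For $\gamma=\infty$, we take $X$ instead. We regard its states as measures with a density with respect to $h$ times the counting measure on $h\Z$, and we denote this reference measure by $dy$. The rescaled semigroup is again called $P_t$. Then \eqref{green} holds with $\Lambda(dr,dy)=\gamma u_r(y)v_r(y)\,dr\,dy$.

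\begin{proposition}\label{Pconv}
Let $x:\R\to[0,\infty)^2$ be bounded and measurable. There is a process $\XX$ with the following property. Every sequence of systems with $h\to0$ and $\gamma\to\infty$ (where $\gamma=\infty$ is allowed), whose initial states are uniformly bounded and converge vaguely to $x$, converges to $\XX$ in finite-dimensional distributions. Moreover, $\XX_t\to x$ in probability as $t\downarrow0$.
\end{proposition}

We use a smoothed form of Mytnik's duality, as in \cite{BHO}. The infinite variance is handled by a truncation that costs only a logarithm.

Fix $T<\infty$ and put $\omega=1/\cosh$. Let $\phi$ be a smooth even probability density supported in $[-1,1]$, and let $\phi_\ve=\ve^{-1}\phi(\cdot/\ve)$ for $\ve<1$. We consider finite rate systems of two kinds. For bounded initial states, put $w=\omega$. For bounded initial states supported in a fixed compact set, put $w=1/\omega$. In both cases, $\E[|Y_s(y)|]\le C\omega(y)/w(y)$ for $s\le T+1$. For $N\ge2$, define
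\[
A_s=\int_0^s\!\int w^2\,d\Lambda,\qquad\tau=\inf\{s:A_s\ge N\},
\]
\[
g(s,y)=w(y)^2\,\E\bigl[(\phi_\ve*u_s)(y)\,(\phi_\ve*v_s)(y);\,s<\tau\bigr].
\]

\begin{lemma}\label{Ltrunc}
The following hold for $s\le T$.
\begin{itemize}
\item[(i)] $\E[\sup_{r\le T}\la|Y_r|,w\ra^{3/2}]\le C$ and $\P[\tau\le T]\le C/N$.
\item[(ii)] $\E[A_{(s+\delta)\wedge\tau}-A_{s\wedge\tau}]\le C\sqrt\delta\log(N/\delta)$ for $h^2\le\delta\le1$.
\item[(iii)] $g\le C$ if $h\le\ve$. For fixed $N$ and $\ve$,
\[
\limsup_{h\to0,\,\gamma\to\infty}\ \sup_{s\in[\ve,T],\,y\in\R}g(s,y)\le C\ve^{1/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $P_rw$ is comparable to $w$ for $r\le T$. Apply Lemma \ref{Lconf} to \eqref{green} with $\varphi=w$.

(ii) For $y\in\sqrt\delta\,\Z$, let $a_y$ be the contribution of $[y,y+\sqrt\delta)$ to $A_{s+\delta}-A_s$. Put $\varphi=w(y)e^{-4|\cdot-y|/\sqrt\delta}$. Then $P_r\varphi$ is comparable to $\varphi$ for $r\le\delta$. For the martingale \eqref{green} with $t=s+\delta$, we have $\E[U_sV_s]=U_0V_0\le C\delta\omega(y)^2$. Lemma \ref{Lconf}(i), applied from time $s$ on, gives $\P[a_y>r]\le C\delta\omega(y)^2/r$. Summing the resulting bounds on $\E[a_y\wedge N]$ over $y$ proves (ii).

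(iii) Put $f_s(z,z')=\E[u_s(z)v_s(z');s<\tau]$. By orthogonality of the two noises,
\[
f_s\le(P_{s-r}\otimes P_{s-r})f_r\qquad\text{for }r\le s.
\]
The case $r=0$ gives $g\le C$. The inequality also says that $f_{s-r}(\chi_r)$, $r\le s$, is a submartingale if $\chi$ is a pair of independent walks.

Start both walks from the distribution proportional to $\phi_\ve(y-\cdot)$. Kill the pair at rate $\lambda/h$ while the walks are together. Optional stopping at the killing time gives
\[
g(s,y)\le Cw(y)^2\,\E[f_0(\chi_s);\text{alive at }s]+C\lambda w(y)^2\int_0^s\!\int(P_{s-r}\phi_\ve)(y-z)^2f_r(z,z)\,dz\,dr .
\]
The second term is at most $C_\ve\lambda\E[A_{s\wedge\tau}]/\gamma\le C_\ve\lambda N/\gamma$. By the Cauchy--Schwarz inequality, the first is at most $C\,\P[\text{alive at }\ve]^{1/2}$.

Now let $h\to0$ and $\gamma\to\infty$, and afterwards $\lambda\to\infty$. By the invariance principle for local times, the survival probability is asymptotically at most the probability that two Brownian motions at distance $2\ve$ do not meet before time $\ve$. This is $O(\sqrt\ve)$.
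\end{proof}

\begin{proof}[Proof of Proposition \ref{Pconv}]
Assume first that the rates are finite. Tightness at fixed times follows from the first moments.

Let $y:\R\to[0,\infty)^2$ be continuous with compact support. Together with each system $Y$ of the sequence, consider an independent system $\tilde Y$ started at $y$, with mesh $\tilde h\to0$ and finite rate $\tilde\gamma\to\infty$. A tilde marks the objects that belong to $\tilde Y$. With
\[
a\diamond b=-(a_1+a_2)(b_1+b_2)+i(a_1-a_2)(b_1-b_2),
\]
put
\[
H_\ve(\mu,\tilde\mu)=\exp\iint\phi_\ve(z-z')\,\mu(dz)\diamond\tilde\mu(dz').
\]
Note that $|H_\ve|\le1$. Fix $0\le r<t\le T$, and let $\Xi$ be a bounded continuous function of finitely many states of $Y$ up to time $r$. For $s\ge r$, define
\[
F(s,s')=\E\bigl[\Xi\,H_\ve(Y_{s\wedge\tau},\tilde Y_{s'\wedge\tilde\tau})\bigr].
\]
By It\^o's formula, $\partial_1F$ is the expectation of $\Xi H_\ve1_{\{s<\tau\}}$ times
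\[
\frac12\iint\Delta_h\phi_\ve(z-z')\,Y_s(dz)\diamond\tilde Y(dz')+4\gamma\int(\phi_\ve*\tilde u)(\phi_\ve*\tilde v)\,u_sv_s\,dz .
\]
Here $\tilde Y$ is evaluated at $s'\wedge\tilde\tau$, and $\Delta_h$ is the discrete Laplacian with mesh $h$. The formula for $\partial_2F$ is symmetric. Each derivative is bounded, and is continuous in the other variable. Hence
\[
F(t,0)-F(r,t-r)=\int_r^t(\partial_1F-\partial_2F)(s,t-s)\,ds .
\]

If neither system has been stopped, the two drift terms cancel in the limit, because $\Delta_h\phi_\ve-\Delta_{\tilde h}\phi_\ve\to0$ uniformly. Otherwise they are bounded by $C\ve^{-3}\la|Y|,\omega\ra\la|\tilde Y|,1/\omega\ra$. By H\"older's inequality and Lemma \ref{Ltrunc}(i), they contribute at most $C\ve^{-3}N^{-1/3}$.

The noise term of $Y$ contributes at most $C\int_r^t\sup_z\tilde g(t-s,z)\,d\E[A_{s\wedge\tau}]$. Split this integral at $s=t-\ve$. By Lemma \ref{Ltrunc}(ii) and (iii), its upper limit is at most
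\[
C\ve^{1/4}\log N+C\sqrt\ve\log(N/\ve).
\]
The noise term of $\tilde Y$ obeys the same bound, and removing the stopping costs $C/N$. With $N=\ve^{-12}$, we conclude that
\begin{equation}\label{dual}
\limsup\bigl|\E[\Xi H_\ve(Y_t,\tilde Y_0)]-\E[\Xi H_\ve(Y_r,\tilde Y_{t-r})]\bigr|\le C\ve^{1/5}.
\end{equation}

Choose the dual systems once and for all, in such a way that $\tilde Y_{t-r}$ converges in law to some $\tilde\mu$. Spatial tails are uniformly small in mean, so we may pass to the limit in \eqref{dual}. Every limit point $\XX$ therefore satisfies
\[
\E\Bigl[\Xi\exp\int\XX_t(dz)\diamond y(z)\Bigr]=\lim_{\ve\to0}\E[\Xi H_\ve(\XX_r,\tilde\mu)].
\]
These mixed Laplace--Fourier transforms determine laws \cite{My}. Starting from $\XX_0=x$, induction on the number of times shows that the finite-dimensional distributions of $\XX$ are unique.

By Lemma \ref{Ltrunc}(i), (ii) and \eqref{green}, the increment of $\la Y_\cdot,\varphi\ra$ over a time of length at most $\delta$ is small in probability, uniformly as $h\to0$, if $\delta$ is small and $\varphi\in C_c(\R)$. This proves the assertion on $t\downarrow0$. It also shows that the convergence persists if the observation times vary along the sequence and converge.

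The last observation covers infinite rates. By right continuity and (P2), each infinite rate system can be approximated arbitrarily well by a finite rate system observed at slightly later times.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\CI_t$ be the intersection of the closed supports of the two components of $\XX_t$.

\begin{lemma}\label{Lfixed}
Under the assumptions of Theorem \ref{T3}, $(X^L_t,\CI^L_t)_{t>0}$ converges to $(\XX_t,\CI_t)_{t>0}$ in finite-dimensional distributions. For each $t>0$, almost surely, $\XX_t$ is absolutely continuous, the sum of its components has full support, and $\CI_t$ is locally finite. The intervals between the points of $\CI_t$ carry a single type each, and these types alternate.
\end{lemma}

\begin{proof}
The populations converge by Proposition \ref{Pconv}. Absolute continuity follows from the positive moment in \eqref{mom}. Full support follows from the negative moment, applied to averages over rational intervals.

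By Proposition \ref{Pshort}, the point processes $\CI^L_t$ are tight and all their limit points are simple. Take a joint limit along a subsequence, realized almost surely. Between consecutive points of the limiting point process, $\XX_t$ has only one type. Since each point is the limit of exactly one interface, the types alternate. By full support, the limiting point process equals $\CI_t$.
\end{proof}

Now let $X_0$ be as in Theorem \ref{T2}. By the ergodic theorem, Lemma \ref{Lfixed} applies conditionally on almost every $X_0$, with the constant density $x$. The limit is stationary, and the counts have bounded moments of all orders by Proposition \ref{Pshort}. Hence these moments converge. In particular,
\[
L\,\P[\sigma_{L^2}(0)\ne\sigma_{L^2}(1)]\longrightarrow\kappa:=\E[\#(\CI_1\cap[0,1])]<\infty .
\]
Multiplying a solution by a positive constant gives a solution, so $\kappa$ depends only on $x_1/x_2$.

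Since $\XX_t\to x$ as $t\downarrow0$, both types charge $(0,1)$ with probability tending to one. On that event, $\CI_t$ meets $(0,1)$. Comparing the scales $L$ and $L\sqrt t$ shows that $\CI_t$ has the law of $\sqrt t\,\CI_1$. So $\CI_1$ almost surely meets $(0,\infty)$, and likewise $(-\infty,0)$. This gives $\kappa>0$ and the statement on the cluster at the origin. \qed

\section{Annihilating curves, proof of Theorem \ref{T3}}\label{S4}

We assume \eqref{bdd} throughout. In Section \ref{S41}, we derive a modulus of continuity for the interfaces. In Section \ref{S42}, we show that two interfaces cannot touch and separate again. Section \ref{S43} combines the two.

\subsection{A modulus of continuity}\label{S41}

\begin{lemma}\label{Lflip}
Let $D,T\ge1$. Let $B$ be the event that all sites within distance $D$ of $k$ have the same type at time $t$. Then
\[
\P[B,\ \sigma_{t+T}(k)\neq\sigma_t(k)]\le Ce^{-D/(2\sqrt T)}
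\]
and
\[
\P[B,\ k\text{ changes type during }[t,t+2]]\le Ce^{-D/2}.
\]
\end{lemma}

\begin{proof}
Suppose that the common type is 1. By Theorem \ref{T0} and \eqref{Q}, the conditional probability of $\sigma_{t+T}(k)=2$, given $X_t$, is at most $1\wedge(R/|P_TX_t(k)|)$, where
\[
R=\sum_{|l-k|>D}p_T(k-l)|X_t(l)|,\qquad\E[R]\le Ce^{-D/\sqrt T}.
\]
The inequality $1\wedge a\le\sqrt a$, the Cauchy--Schwarz inequality and \eqref{mom} give the first bound.

For the second, put $a=u_t(k)$ and $z_r=e^{r-t}u_r(k)/a$. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$. Stop $z$ when it first drops to $\frac12$ or below. This happens no later than the first change of type. The drift of $z$ is nonnegative. Furthermore, by (P1),
\[
\sup_{z\ge1/2}\int\bigl|\psi(zy_1)-\psi(z)-\psi'(z)z(y_1-1)\bigr|\,\nu(dy)<\infty .
\]
Before the stopping time, $\psi(z_r)$ therefore has drift at most $C(v_r(k-1)+v_r(k+1))/a$. The conditional probability of a change of type is thus at most
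\[
\frac Ca\int_0^2\bigl(P_rv_t(k-1)+P_rv_t(k+1)\bigr)\,dr .
\]
We conclude as before.
\end{proof}

From now on, we use rescaled time and space unless we say otherwise.

\begin{proposition}\label{Pmod}
Fix $\alpha\in(0,\frac12)$ and dyadic numbers $0<s<T$. For all large $m$ and all $L^2\ge2^m$, the following holds with probability at least $1-C2^{-m}$. Let $2^m\le2^n\le L^2$, and consider any dyadic subinterval of $[s,T]$ of length $2^{-n}$. Every interface that visits $[-2^{m-1},2^{m-1}]$ during this interval moves by at most $C2^{-n\alpha}$ during it.
\end{proposition}

\begin{proof}
Put $\delta=2^{-n}$, and let $n_L$ be the largest admissible $n$. Consider the following statements for all $t\in\delta\mathbb N\cap[s,T]$ and all interfaces in $[-2^n,2^n]$.
\begin{itemize}
\item[(a)] No interface at time $t$ has another one within distance $\delta^{15}$.
\item[(b)] No interval of length $\delta^{\alpha/2}$ contains more than $n_*$ interfaces at time $t$.
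\item[(c)] If $t+\delta\le T$, every interface at time $t+\delta$ is within distance $2\delta^\alpha$ of $\CI^L_t$. For $n=n_L$, this holds at all times in $[t,t+\delta]$.
\end{itemize}
There are $O(\delta^{-2})$ pairs of a time and a unit interval to check. By Proposition \ref{Pshort}, (a) and (b) fail with probability $O(\delta)$ if the constant $n_*$ is large enough.

Suppose that (a) holds and that (c) fails at time $t+\delta$. Both clusters next to the offending interface meet the sublattice with spacing $1\vee\lfloor L\delta^{15}\rfloor$ sites. So one of $O(\delta^{-16})$ given sites has changed its type, although its $\delta^\alpha$-neighborhood had a single type at time $t$. In Lemma \ref{Lflip}, the ratio $D/\sqrt T$ then equals $\delta^{\alpha-1/2}$. The total probability is therefore $O(\delta)$. For $n=n_L$, we have $1\le L^2\delta<2$, and the second bound of Lemma \ref{Lflip}, summed over all sites, covers the intermediate times.

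Thus (a)--(c) hold for all $m\le n\le n_L$ with probability at least $1-C2^{-m}$. Let $t'\in[t,t+\delta]$, and apply (c) along the binary expansion of $t'-t$. This shows that all interfaces at time $t'$ near $[-2^{m-1},2^{m-1}]$ lie within distance $C\delta^\alpha$ of $\CI^L_t$. An interface moves by steps of size $1/L\le\delta^\alpha$. It therefore stays in one component of the $(C+1)\delta^\alpha$-neighborhood of $\CI^L_t$. By (b), for large $m$, such a component has length at most $2(C+1)(n_*+1)\delta^\alpha$.
\end{proof}

\subsection{Interfaces that meet annihilate}\label{S42}

Select two interfaces at time $s>0$, as a function of the state at that time, and let $\beta<\beta'$ be their paths. Write $S=u+v$. Let $m_r$ be the mass of $S_r$ between $\beta_r$ and $\beta'_r$, and set $m_r=0$ once either interface has been annihilated.

\begin{lemma}\label{Lmass}
Stopped when one of the two interfaces leaves a bounded interval, $(m_r)_{r\ge s}$ is a nonnegative supermartingale.
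\end{lemma}

\begin{proof}
We use lattice units. Let $\{a,\dots,b\}$ be the sites between the interfaces. The sum of $S$ over these sites is a local martingale plus the drift
\[
\tfrac12\bigl(S(a-1)-S(a)\bigr)+\tfrac12\bigl(S(b+1)-S(b)\bigr).
\]
It remains to account for changes of the set of sites. Since $\int y_2\,\nu(dy)=1$, a change of type at a site creates mass of the new type at a mean rate equal to half the mass of that type at the two neighbors.

If $a$ changes type, its new mass is lost to $m$. The mean rate of this loss is at least $\frac12S(a-1)$. If $a-1$ changes type, its new mass is added to $m$ only if $a-2$ had the same type as $a-1$, since otherwise the interface is annihilated. The mean rate of this gain is at most $\frac12S(a)$.

The same bounds hold at the right end. If $a=b$, the mean rate of loss is $\frac12(S(a-1)+S(b+1))$. In all cases, the total drift is nonpositive.
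\end{proof}

\begin{proposition}\label{Pmeet}
Fix dyadic $0<s<t$ and $R<\infty$. Let $G_\ve$ be the event that both interfaces survive until time $t$, stay in $[-R,R]$ during $[s,t]$, and come within distance $\ve$ of each other during $[s,t]$. Then
\[
\lim_{\ve\to0}\limsup_{L\to\infty}\P[G_\ve]=0 .
\]
\end{proposition}

\begin{proof}
Let $M$ be the martingale part of the rescaled measure $S$. Since $|\Delta_{1/L}\omega|\le C\omega$, \eqref{mom} gives $\E[|\la M_t,\omega\ra|^{3/2}]\le C$. By the inequalities of Doob and Davis, the quadratic variation $V$ of $\la M,\omega\ra$ satisfies $\E[V_t^{1/2}]\le C$. Likewise, $\E[\sup_{r\le t}\la S_r,\omega\ra]\le C$.

Let $\eta>0$. We can remove from $G_\ve$ an event of probability at most $\eta$, for large $L$, so that the following hold with constants that depend on $\eta$ but not on $\ve$.
\begin{itemize}
\item[(1)] $\beta'_s-\beta_s\ge c_1$, and $m_r\ge c_1$ for all $r\in[s,t]$.
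\item[(2)] $\la S_r,\omega\ra\le C_1$ for all $r\le t$.
\item[(3)] The conclusion of Proposition \ref{Pmod} holds with $\alpha=1/3$ and $2^{m-1}\ge R$.
\end{itemize}
For (1), Proposition \ref{Pshort}(i) bounds the distance from below at the fixed times $s$ and $t$. Then \eqref{mom} bounds $m_t$ from below by some $c_0>0$. By Lemma \ref{Lmass}, the probability that $m$ drops below $c_1$ and later reaches $c_0$ is at most $c_1/c_0$. Call the remaining event $G'_\ve$.

Fix $n$ and a small $\ve_0<c_1$, and put $\ve_j=\ve_{j-1}^2$. Let $T_j$ be the first time after $s$ at which $\beta'-\beta\le\ve_j$, or $t$ if that is earlier. Define
\[
D_j=S_{T_j}-P_{T_j-T_{j-1}}S_{T_{j-1}},\qquad
\|\mu\|_j^2=\frac1{\ve_j}\int_\R\mu([y-\ve_j,y+\ve_j])^2\,\omega(y)^2\,dy .
\]

\emph{Lower bound for $D_j$.} On $G'_{\ve_n}$ and for large $L$, (3) implies that $T_j-T_{j-1}\ge c\ve_{j-1}^3$ for $1\le j\le n$. By (2), the heat flow term in $D_j$ gives each interval of length $2\ve_j$ near $[-R,R]$ a mass of at most
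\[
C\ve_j\ve_{j-1}^{-3/2}\le C\ve_0^{1/2}\le c_1/2,
\]
if $\ve_0$ is small enough. By (1), $S_{T_j}$ gives mass at least $c_1$ to an interval of length $\ve_j$. Hence $\|D_j\|_j\ge c_2$, with $c_2>0$ independent of $j$ and $n$.

\emph{Upper bound for $D_j$.} Consider the martingale
\[
N_r=\ve_j^{-1/2}\,1_{[-\ve_j,\ve_j]}*(M_{r\wedge T_j}-M_{r\wedge T_{j-1}})
\]
with values in $L^2(\R,\omega^2dy)$. The number $\|D_j\|_j$ is the norm of the stochastic convolution $\int_0^rP_{r-r'}\,dN_{r'}$ at $r=T_j$. Only one site jumps at a time, so $[N]_t\le C(V_{T_j}-V_{T_{j-1}})$.

On this Hilbert space, $e^{-Cr}P_r$ is a contraction semigroup. We use the dilation argument of \cite{HS}. By the Sz.-Nagy theorem, $e^{-Cr}P_r$ is the compression of a unitary group $(\mathcal U_r)$ on a larger space. The norm of the stochastic convolution is therefore at most a constant times the norm of the martingale $\int_0^re^{-Cr'}\mathcal U_{-r'}\,dN_{r'}$. Davis' inequality gives
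\[
\E[\|D_j\|_j]\le C\,\E\bigl[(V_{T_j}-V_{T_{j-1}})^{1/2}\bigr].
\]

We sum both bounds over $j$ and use the Cauchy--Schwarz inequality:
\[
nc_2\,\P[G'_{\ve_n}]\le C\sqrt n\;\E[V_t^{1/2}]\le C\sqrt n .
\]
Let $L\to\infty$, then $n\to\infty$, and finally $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S43}

Let $\mathcal T\subset(0,\infty)$ be countable and contain the dyadic numbers and any prescribed times. For each dyadic $s$, enumerate the interfaces at time $s$ by their distance from the origin. Let $\beta^L_j$ be their paths, kept constant after their lifetimes $\zeta^L_j$.

On the event of Proposition \ref{Pmod}, an interface that visits $[-2^{m-2},2^{m-2}]$ during $[s,T]$ moves by at most $CT2^{m(1-\alpha)}\le2^{m-2}$ in total, if $m$ is large. It therefore starts in $[-2^{m-1},2^{m-1}]$. By Proposition \ref{Pshort}, the number of such interfaces is tight.

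So along a subsequence, and after a Skorohod representation, the following converge almost surely:
\begin{itemize}
\item the pairs $(X^L_t,\CI^L_t)$, $t\in\mathcal T$;
\item the lifetimes, in $[s,\infty]$;
\item the paths, locally uniformly, apart from those that leave every compact set.
\end{itemize}
The limiting paths form a locally finite family and are H\"older continuous of every order $\alpha<1/2$. The sets $\Gamma^L$ converge to the union $\Gamma$ of their graphs. This gives (i); for general $s$, restrict the curves from an earlier dyadic time.

Every point of $\Gamma$ lies on a curve that starts at an earlier time. Hence $\Gamma$ is the closure of the union of the sets $\{t\}\times\CI_t$ over dyadic $t$. By Lemma \ref{Lfixed}, it is a function of $\XX$. The limit law thus does not depend on the subsequence, which proves convergence.

Suppose that two curves meet before both lifetimes. Choose a dyadic $t$ after the meeting and before both lifetimes. For some $R$ and every $\ve>0$, the event $G_\ve$ then occurs for all large $L$. By Proposition \ref{Pmeet}, this has probability zero. On the lattice, interfaces die in pairs at adjacent positions, and this passes to the limit by local finiteness. This proves (ii).

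Let $t\in\mathcal T$. If a pair died exactly at time $t$, then $\CI_{t'}$ would contain two points whose distance tends to zero as $t'\uparrow t$ in $\mathcal T$. By Proposition \ref{Pshort}(i), this has probability zero. So the section of $\Gamma$ at time $t$ is $\CI_t$, and the types alternate by Lemma \ref{Lfixed}.

Now take a compact rectangle that is disjoint from $\Gamma$. For large $L$, a neighborhood of it carries only one type. By (P1), there are no jumps there, so the lattice process solves the discrete heat equation. Its masses converge at all times in $\mathcal T$. By the parabolic Harnack inequality \cite{De}, the densities are locally bounded and equicontinuous. They therefore converge to a nonnegative solution of the heat equation. This solution is positive, by the strong maximum principle and the full support in Lemma \ref{Lfixed}. This proves (iii).

Finally, the rescaled solution of \eqref{DP} is a system with mesh $1/L$ and rate $\gamma L$, so Proposition \ref{Pconv} applies to it. For fixed $\gamma$, the solution of \eqref{SPDE} is the limit of the systems with rate $\gamma$ as $h\to0$; see \cite{EF}. A diagonal argument and Proposition \ref{Pconv} give the last assertion. \qed

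\section{Escape of the losing type, proof of Theorem \ref{T4}}\label{S5}

We use the exponential martingales familiar from branching random walks \cite{Bi}. Put $\psi(c)=\cosh c-1$ and
\[
Z_t(c)=U_t(c)+iV_t(c)=\sum_kX_t(k)\,e^{ck-t\psi(c)} .
\]
By Theorem \ref{T0} and the Markov property, $U(c)$ and $V(c)$ are nonnegative martingales. Comparison with the parameters $c\pm1$ shows that the series converge locally uniformly in $t$, so the martingales are c\`adl\`ag. Let $Z_\infty(c)$ be their almost sure limit.

By Theorem \ref{T1}(ii) and Lemma \ref{Lalt},
\[
\E[U_t(c)V_t(c)]\le\sum_{k<l}u_0(k)v_0(l)\,e^{c(k+l)}\,\P^c_{k,l}[\text{no meeting before time }t].
\]
Under $\P^c_{k,l}$, two independent walks start at $k$ and $l$ and jump by $\pm1$ at rates $e^{\pm c}/2$. Their difference is recurrent, so $Z_\infty(c)\in E$ by Fatou's lemma. By \eqref{harm}, $Z_\infty(c)$ has law $Q_{Z_0(c)}$. Hence exactly one of its components is positive, and
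\begin{equation}\label{law}
\P[V_\infty(c)>0]=\tfrac2\pi\arg Z_0(c).
\end{equation}

From now on, we work on an event of full probability on which these statements hold for all rational $c$. For every $\eta>0$, there are $c'>0$ and a rational $\delta>0$ such that
\[
\sum_{|k-t\sinh c|>\eta t}|X_t(k)|\,e^{ck-t\psi(c)}\le2e^{-c't}\bigl(|Z_t(c-\delta)|+|Z_t(c+\delta)|\bigr)\longrightarrow0 .
\]
If $V_\infty(c)>0$, then type 2 is thus present within distance $o(t)$ of $t\sinh c$. More precisely,
\begin{equation}\label{low}
\limsup_{t\to\infty}\frac{b_t}t\le\sinh c,\qquad
\liminf_{t\to\infty}\frac1t\log\la v_t,1\ra\ge\psi(c)-c\sinh c .
\end{equation}
Similarly, $U_\infty(c)>0$ implies that $\liminf b_t/t\ge\sinh c$.

For every rational $c$, one of the two cases occurs. Hence $b_t/t\to\sinh\xi$ for some $\xi\in[-\infty,\infty]$, and
\[
\{\xi<c\}\subset\{V_\infty(c)>0\}\subset\{\xi\le c\}.
\]
Since $X_0$ is ordered, the right-hand side of \eqref{law} is a continuous distribution function. It is therefore that of $\xi$. In particular, $\xi$ is almost surely finite and nonzero.

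By symmetry, assume that $\xi>0$. Then $\la u_t,1\ra\to U_\infty(0)>0$. For rational $c>0$, the ordering gives
\[
\la v_t,1\ra\le V_t(c)\,e^{t\psi(c)-cb_t}.
\]
Letting $c\to\xi$ here, and $c\downarrow\xi$ in \eqref{low}, we obtain $t^{-1}\log\la v_t,1\ra\to\psi(\xi)-\xi\sinh\xi$.

For unit masses at adjacent sites, $e^\xi=\tan\Theta$ with $\Theta$ uniform on $(0,\pi/2)$. Thus $\sinh\xi=-\cot2\Theta$ is standard Cauchy. \qed

\end{document}
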